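# A short proof of the Chen–Zhu selection theorem for degenerate viscous Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhu proved that the solutions of
$$f(x,\lambda u_\lambda)+H(x,Du_\lambda)+\lambda V=\operatorname{tr}(AD^2u_\lambda)+c_H$$
on the torus converge as $\lambda\to0^+$, and they identified the limit using generalized Mather measures. We give a short proof of the full theorem. Convergence requires no measures: by the classical maximum principle, $\max(w-u_\lambda)$ is almost monotone in $\lambda$ for every solution $w$ of the ergodic problem. The formula for the limit follows from one integration against a Green function. The smoothing of viscosity solutions, a main technical difficulty of the original proof, is replaced by solving one auxiliary equation.

## 1. Introduction

### 1.1. The theorem

We work on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ under the hypotheses of [CZ].

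- **(H1)** $H\in C^2(\mathbb T^n\times\mathbb R^n)$ is strictly convex and superlinear in $p$, and $|D_xH|\le\gamma(1+|H|)$ for some $\gamma>0$.
- **(H2)** $A\in C^2(\mathbb T^n)$ is symmetric and positive semidefinite.
- **(H3)** $V$ is Lipschitz, $f\in C^1(\mathbb T^n\times\mathbb R)$, $\partial_rf>0$ and $f(\cdot,0)=0$.

"Solution" means continuous viscosity solution, and $\|\cdot\|$ is the sup norm. For $\lambda>0$ and $0\le\eta\le1$, put
$$a=\partial_rf(\cdot,0),\qquad a_0=\min a>0,\qquad A_\eta=A+\eta^2I,$$
$$F_\eta[u]=-\operatorname{tr}(A_\eta D^2u)+H(x,Du)-c_H,\qquad g_\lambda(x,r)=f(x,\lambda r)+\lambda V(x).$$
Here $c_H$ is the ergodic constant, that is, the constant for which
$$F_0[w]=0\tag{E}$$
has a solution. We study
$$g_\lambda(x,u_\lambda^\eta)+F_\eta[u_\lambda^\eta]=0,\tag{1}$$
and write $u_\lambda=u_\lambda^0$.

We recall the measures defined in [CZ, §3.2]. Section 3 shows that, for small $\lambda$ and then small $\eta>0$, the function $u^\eta_\lambda$ exists, is $C^2$, and has a uniformly bounded gradient. The linearization of (1) is
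$$\mathcal L\phi=\lambda b\,\phi+D_pH(x,Du_\lambda^\eta)\cdot D\phi-\operatorname{tr}(A_\eta D^2\phi),\qquad b=\partial_rf(x,\lambda u^\eta_\lambda).$$
Given $x_0\in\mathbb T^n$, let $\sigma\ge0$ solve the adjoint equation $\mathcal L^*\sigma=\lambda\delta_{x_0}$, meaning that
$$\int_{\mathbb T^n}(\mathcal L\phi)\,\sigma\,dx=\lambda\phi(x_0)\qquad\text{for all }\phi\in C^2(\mathbb T^n).\tag{2}$$
Let $\nu_\lambda^\eta$ be the image of the probability measure $\sigma\,dx/\int\sigma$ under $x\mapsto(x,Du_\lambda^\eta(x))$. A *limit measure based at $x_0$* is an iterated weak limit
$$\nu=\lim_{j\to\infty}\nu_j,\qquad \nu_j=\lim_{k\to\infty}\nu_{\lambda_j}^{\eta_k},\qquad\text{where }\lambda_j\to0^+,\ \eta_k\to0^+ .$$
All supports lie in one compact set, so diagonal extraction gives a limit measure based at each $x_0$.

The set $\widetilde{\mathcal M}_{\rm g}$ consists of the images of all limit measures under the Legendre map $(x,p)\mapsto(x,D_pH(x,p))$. This map does not change the integral of a function of $x$.

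**Theorem** ([CZ, Theorem 1]). *Assume (H1)–(H3). There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, equation (1) with $\eta=0$ has a unique solution $u_\lambda$, and $u_\lambda$ is Lipschitz. As $\lambda\to0^+$, $u_\lambda$ converges uniformly to a solution $u_0$ of* (E)*. Moreover*
$$u_0(x)=\sup_{w\in\mathcal E}w(x),$$
*where $\mathcal E$ is the set of solutions $w$ of* (E) *such that $\int(aw+V)\,d\mu\le0$ for all $\mu\in\widetilde{\mathcal M}_{\rm g}$.*

### 1.2. Previous proofs

For $f(x,r)=r$ and $V=0$, convergence was proved by Davini, Fathi, Iturriaga and Zavidovique [DFIZ] when $A=0$. Mitake and Tran [MT] treated scalar diffusions, using Evans's adjoint method [Ev] and a commutation lemma. Ishii, Mitake and Tran [IMT] treated fully nonlinear equations by convex duality.

Zhang [Zh] allowed nonlinear discounts with scalar diffusion. Chen studied the potential perturbation when $A=0$ (see [CZ, §1]). Recently, Ni and Zavidovique [NZ] gave a short proof for first-order equations, which also covers degenerate nonlinear discounts. It uses calibrated curves and Mather measures, and does not treat diffusion.

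The only proof I know of the theorem above is that of [CZ]. Following [GMT], it smooths subsolutions by a sup-convolution, an inf-convolution and a mollification, at scales $\eta$, $\eta^3$ and $\eta^4$. This relies on a fine result about the Hessian eigenvalues of Lasry–Lions regularizations.

### 1.3. What is new

There are two main simplifications.

1. **Convergence by monotonicity.** For every solution $w$ of (E) and all $\lambda<\kappa$,
$$\max(w-u_\lambda)\le\max(w-u_\kappa)+o(1)\qquad(\kappa\to0),$$
with no error term if $f$ is linear in $r$ (Proposition 3). Uniqueness of the cluster point follows at once. To my knowledge this inequality is new. The proofs listed above obtain convergence through Mather measures.

2. **Smoothing by the equation itself.** If $w$ solves (E), the $C^2$ solution of $w^\eta+F_\eta[w^\eta]=w$ tends to $w$. Hence $F_\eta[w^\eta]=w-w^\eta\to0$ automatically (Lemma 2). This takes the place of all of [CZ, §4]. It gives no rate, and none is needed, because $\eta\to0$ before $\lambda\to0$.

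We also dispense with the vanishing viscosity rate [CZ, Proposition 3.2], the regularized ergodic problem and the convergence of its ergodic constants, and the minimizing property of the measures. The two key estimates [CZ, Lemmas 5.1 and 5.2] are replaced by one computation. A single inequality gives both the Lipschitz bound and the comparison principle.

Several ideas are borrowed. Multiplying the subsolution inequality by a factor close to $1$ in Lemma 1 is the weak Bernstein device used in [AT, CZ]. Lemma 2 is an instance of the Trotter–Kato principle that convergence of resolvents gives convergence of graphs. Integrating a convexity inequality against $\sigma$, as in Lemma 4, comes from [MT]. Sorin and Vigeral [SoV] compared cluster points to prove convergence in discounted games.

### 1.4. Standard tools

Apart from the Arzelà–Ascoli theorem and Schauder's fixed point theorem, we use only the following textbook facts.

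- **(T1)** [StV, Theorem 5.2.3]. Under (H2), $A=\Sigma^2$ with $\Sigma$ symmetric and Lipschitz.

- **(T2)** [CIL, Theorem 3.2]. Let $u$ and $-v$ be upper semicontinuous, let $(x,y)$ maximize $u(x)-v(y)-\frac\beta2|x-y|^2$, and put $p=\beta(x-y)$. Then there are $(p,X)\in\overline J^{2,+}u(x)$ and $(p,Y)\in\overline J^{2,-}v(y)$ with $X\xi\cdot\xi-Y\zeta\cdot\zeta\le3\beta|\xi-\zeta|^2$ for all $\xi,\zeta\in\mathbb R^n$.

- **(T3)** [CIL, §§4 and 6]. If comparison holds, there is a solution between any ordered continuous subsolution and supersolution (Perron's method). Solutions are stable under locally uniform convergence of solutions and equations.

- **(T4)** [GT, Chapters 6 and 9]. Let $\eta>0$ and $n<q<\infty$, and let $B$ and $c>0$ be continuous. Then $c+B\cdot D-\operatorname{tr}(A_\eta D^2)$ is an isomorphism $W^{2,q}(\mathbb T^n)\to L^q(\mathbb T^n)$ whose inverse preserves nonnegativity. If $B$, $c$ and the right-hand side are Hölder continuous, the solution is $C^2$.

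In particular, $\psi\mapsto\lambda(\mathcal L^{-1}\psi)(x_0)$ is a positive bounded functional on $L^q$. Its density is the function $\sigma\ge0$ in (2).

## 2. Comparison and regularity

**Lemma 1.** *Let $g(x,r)$ be locally Lipschitz and nondecreasing in $r$. For $0\le\eta\le1$, consider*
$$g(x,u)+F_\eta[u]=0\quad\text{in }\mathbb T^n.\tag{3}$$

*(a) Every solution with $\|u\|\le R$ is $K$-Lipschitz, where $K$ depends only on $H$, $A$ and a bound for $|g|+|D_xg|$ on $\mathbb T^n\times[-R,R]$. If $\eta>0$, the solution is $C^2$.*

*(b) If $g$ is strictly increasing in $r$, every bounded upper semicontinuous subsolution lies below every bounded lower semicontinuous supersolution.*

*(c) If $g$ is strictly increasing in $r$ and (3) has uniformly bounded solutions $u^\eta$ for all small $\eta\ge0$, then $u^\eta\to u^0$ uniformly as $\eta\to0$.*

*Proof.* Put $h=H+1+2|\min H|$. Then $h\ge1+|H|$, so $|D_x\log h|\le\gamma$ and
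$$h(y,p)\le e^{\gamma|x-y|}h(x,p).$$

Let $u$ be a subsolution and $v$ a supersolution, both bounded by $R$ in absolute value and regarded as periodic functions on $\mathbb R^n$. For $\beta>0$, let $(x,y)$ be any maximum point of
$$u(x)-v(y)-\tfrac\beta2|x-y|^2.\tag{4}$$
Put $d=|x-y|$, $p=\beta(x-y)$ and $s=e^{\gamma d}+d$. Periodicity gives $d\le\sqrt n$, so $0\le s-1\le Cd$. In this proof, $C$ depends only on the data listed in (a).

The $n\times2n$ matrix $S=(\Sigma\ \ \eta I)$ satisfies $SS^{\mathsf T}=A_\eta$. Apply (T2) to corresponding columns of $\sqrt s\,S(x)$ and $S(y)$, and sum:
$$s\operatorname{tr}(A_\eta(x)X)-\operatorname{tr}(A_\eta(y)Y)\le3\beta\,|\sqrt s\,S(x)-S(y)|^2\le C\beta d^2=C|p|d.$$
Now subtract the supersolution inequality at $y$ from $s$ times the subsolution inequality at $x$. Since $s-1\le Cd$, and $g$ is bounded and Lipschitz in $x$, we obtain
$$g(x,u(x))-g(x,v(y))+s\,h(x,p)-h(y,p)\le C(1+|p|)\,d.$$
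By the choice of $s$, we have $s\,h(x,p)-h(y,p)\ge d\,h(x,p)$. Hence
$$g(x,u(x))-g(x,v(y))\le d\,\big[C(1+|p|)-h(x,p)\big].\tag{5}$$
By superlinearity, the bracket is bounded above, and there is $K>0$ such that it is negative whenever $|p|\ge K$.

*Comparison.* Suppose that $g$ is strictly increasing and $\delta=\max(u-v)>0$. Then $u(x)-v(y)\ge\delta$. By compactness, the left side of (5) is at least a positive constant independent of $\beta$. But $\beta d^2\le4R$, so $d\to0$ as $\beta\to\infty$, contradicting (5). This proves (b).

*Lipschitz bound.* Let $v=u$ be a solution, and suppose that $u(x)-u(y)-K|x-y|$ has a positive maximum, at $(x,y)$. Then $d=|x-y|>0$. Take $\beta=K/d$. Since
$$K\rho\le\tfrac\beta2\rho^2+\tfrac{K^2}{2\beta}\quad\text{for all }\rho\ge0,\qquad\text{with equality at }\rho=d,$$
the point $(x,y)$ also maximizes (4). Here $u(x)>u(y)$ and $|p|=K$. So the left side of (5) is nonnegative and the right side is negative, a contradiction. Thus $u$ is $K$-Lipschitz.

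*Regularity for $\eta>0$.* Let $\pi$ be the nearest-point projection onto $\{|p|\le K\}$. The function
$$G(x,p)=u(x)-g(x,u(x))+c_H-H(x,\pi p)$$
is bounded and Lipschitz. By (T4), the map $z\mapsto(1-\operatorname{tr}(A_\eta D^2))^{-1}G(\cdot,Dz)$ is continuous on $C^1(\mathbb T^n)$. Its range is bounded in $W^{2,q}$, hence relatively compact in $C^1$. So it has a fixed point $z$. Since $Dz$ is Hölder continuous, $z\in C^2$.

At a maximum point of $u-z$ we have $|Dz|\le K$, and the subsolution inequality with test function $z$ reads $u-z\le0$. Likewise $u-z\ge0$ at a minimum point. Thus $u=z$, which completes (a).

Finally, the family in (c) is relatively compact by (a). By stability and (b), its only cluster point as $\eta\to0$ is $u^0$. ∎

## 3. Smoothing and existence

**Lemma 2.** *Let $\psi$ be Lipschitz and let $v$ solve $F_0[v]=\psi$. There are $v^\eta\in C^2(\mathbb T^n)$, $0<\eta\le1$, such that*
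$$v^\eta\to v\quad\text{and}\quad F_\eta[v^\eta]\to\psi\qquad\text{uniformly as }\eta\to0.$$

*Proof.* By Lemma 1(a), $v$ is Lipschitz. So Lemma 1 applies to the equation
$$v^\eta+F_\eta[v^\eta]=v+\psi .$$
Large positive and negative constants, independent of $\eta\in[0,1]$, are supersolutions and subsolutions. Hence the equation has unique, uniformly bounded solutions, which are $C^2$ for $\eta>0$. For $\eta=0$ the solution is $v$. Lemma 1(c) gives $v^\eta\to v$, and then $F_\eta[v^\eta]=\psi+v-v^\eta\to\psi$. ∎

We now solve (1). Fix a solution $w$ of (E), let $w^\eta$ be given by Lemma 2 with $\psi=0$, and put $w^0=w$. Set
$$M=\|w\|+1+\frac{\|V\|+2}{a_0},\qquad R=2M,\qquad \omega(\lambda)=\max_{x\in\mathbb T^n,\ |r|\le\lambda R}|\partial_rf(x,r)-a(x)|.$$
Then $\omega$ is nondecreasing, $\omega(\lambda)\to0$ as $\lambda\to0$, and
$$\big|\lambda^{-1}g_\lambda(x,r)-a(x)r-V(x)\big|\le R\,\omega(\lambda)\qquad\text{for }|r|\le R.\tag{6}$$
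Choose $\lambda_0\in(0,1]$ with $R\,\omega(\lambda_0)\le1$.

Fix $\lambda\le\lambda_0$. For all small $\eta\ge0$ we have $\|w^\eta-w\|\le1$ and $|F_\eta[w^\eta]|\le\lambda$. Then $\|w^\eta\pm M\|\le R$, and (6) gives
$$g_\lambda(x,w^\eta-M)\le-\lambda,\qquad g_\lambda(x,w^\eta+M)\ge\lambda.$$
So $w^\eta-M$ is a subsolution of (1) and $w^\eta+M$ is a supersolution. By Perron's method and Lemma 1, equation (1) has a unique solution $u_\lambda^\eta$. It is $C^2$ for $\eta>0$, and
$$\|u^\eta_\lambda\|\le R,\qquad\operatorname{Lip}(u_\lambda^\eta)\le K,\qquad \lim_{\eta\to0}\|u_\lambda^\eta-u_\lambda\|=0,\tag{7}$$
with $R$ and $K$ independent of $\lambda$ and $\eta$.

This proves the first assertion of the theorem. It also shows that $(u_\lambda)$ is relatively compact in $C(\mathbb T^n)$. By stability, every cluster point as $\lambda\to0$ solves (E).

## 4. Convergence

**Proposition 3.** *For every solution $w$ of* (E) *and all $0<\lambda<\kappa\le\lambda_0$,*
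$$\max(w-u_\lambda)\le\max(w-u_\kappa)+\frac{2R}{a_0}\,\omega(\kappa).\tag{8}$$

*Proof.* Let $\eta>0$ be small and take $w^\eta$ from Lemma 2. Put
$$t=\lambda/\kappa,\qquad z=(1-t)w^\eta+t\,u_\kappa^\eta .$$
At a maximum point $x$ of $z-u_\lambda^\eta$ we have $Dz=Du_\lambda^\eta$ and $D^2z\le D^2u_\lambda^\eta$. Together with the convexity of $H$, this gives, at $x$,
$$F_\eta[u_\lambda^\eta]\le F_\eta[z]\le(1-t)F_\eta[w^\eta]+t\,F_\eta[u_\kappa^\eta].$$
Insert (1) and divide by $\lambda$:
$$\kappa^{-1}g_\kappa(x,u_\kappa^\eta(x))-\lambda^{-1}g_\lambda(x,u^\eta_\lambda(x))\le\lambda^{-1}\|F_\eta[w^\eta]\|.$$
When we apply (6) to the two terms on the left, $V$ cancels and we get
$$(u_\kappa^\eta-u_\lambda^\eta)(x)\le e_\eta:=\frac{2R\,\omega(\kappa)+\lambda^{-1}\|F_\eta[w^\eta]\|}{a_0}.$$
Therefore
$$\max(z-u_\lambda^\eta)\le(z-u_\kappa^\eta)(x)+e_\eta\le(1-t)\max(w^\eta-u_\kappa^\eta)+e_\eta.$$
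Since $w^\eta-u_\lambda^\eta=(z-u_\lambda^\eta)+t(w^\eta-u_\kappa^\eta)$, it follows that
$$\max(w^\eta-u_\lambda^\eta)\le\max(w^\eta-u_\kappa^\eta)+e_\eta.$$
Let $\eta\to0$, using Lemma 2 and (7). ∎

Now let $u$ and $w$ be two cluster points of $(u_\lambda)$ as $\lambda\to0$. In (8), let $\lambda\to0$ along a sequence with $u_\lambda\to u$. Then let $\kappa\to0$ along a sequence with $u_\kappa\to w$. This gives $\max(w-u)\le0$, and by symmetry $u=w$.

Hence $u_\lambda$ converges uniformly to a solution $u_0$ of (E).

## 5. The formula for the limit

**Lemma 4.** *Let $\nu$ be a limit measure based at $x_0$. Let $\psi$ be Lipschitz and let $v$ solve $F_0[v]=\psi$. Then*
$$\int\psi\,d\nu\ge0.\tag{9}$$
*If $\psi=0$, then also*
$$\big(v(x_0)-u_0(x_0)\big)\int a\,d\nu\le\int(av+V)\,d\nu.\tag{10}$$

*Proof.* Taking $\phi=1$ in (2) gives $\int b\sigma\,dx=1$. So (2) can be written as
$$\int\mathcal L\phi\,d\nu_\lambda^\eta=\lambda\,\phi(x_0)\int b\,d\nu_\lambda^\eta.\tag{11}$$
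Take $v^\eta$ from Lemma 2 and put $\phi=v^\eta-u_\lambda^\eta$, which is bounded uniformly in $\lambda$ and $\eta$. By the convexity of $H$ and (1),
$$\mathcal L\phi\le\lambda b\phi+F_\eta[v^\eta]-F_\eta[u_\lambda^\eta]=\lambda b\phi+F_\eta[v^\eta]+g_\lambda(x,u_\lambda^\eta).$$
Insert this into (11), divide by $\lambda$, and use (6) and $|b-a|\le\omega(\lambda)$:
$$(v^\eta-u_\lambda^\eta)(x_0)\int a\,d\nu_\lambda^\eta\le\int\big(\lambda^{-1}F_\eta[v^\eta]+av^\eta+V\big)\,d\nu_\lambda^\eta+C\omega(\lambda).$$
Here $C$ is independent of $\lambda$ and $\eta$.

Take $\lambda=\lambda_j$ and $\eta=\eta_k$ from the definition of $\nu$, and let $k\to\infty$. The integrands converge uniformly, so
$$(v-u_{\lambda_j})(x_0)\int a\,d\nu_j\le\int\big(\lambda_j^{-1}\psi+av+V\big)\,d\nu_j+C\omega(\lambda_j).$$
Multiplying by $\lambda_j$ and letting $j\to\infty$ gives (9). If $\psi=0$, letting $j\to\infty$ directly gives (10). ∎

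**End of the proof of the theorem.** Let $\nu$ be any limit measure. Apply (9) to $v=u_\kappa$ and the Lipschitz function $\psi=-g_\kappa(\cdot,u_\kappa)$. By (6),
$$\int(au_\kappa+V)\,d\nu\le R\,\omega(\kappa).$$
Letting $\kappa\to0$ shows that $u_0\in\mathcal E$.

Conversely, let $w\in\mathcal E$ and $x_0\in\mathbb T^n$, and choose a limit measure $\nu$ based at $x_0$. By (10),
$$\big(w(x_0)-u_0(x_0)\big)\int a\,d\nu\le\int(aw+V)\,d\nu\le0.$$
Since $a>0$, we get $w(x_0)\le u_0(x_0)$. Thus $u_0$ is the largest element of $\mathcal E$. ∎

## 6. Remarks

1. The proof uses only that $H$ is $C^1$, convex and superlinear in $p$, with the stated bound on $D_xH$. Strict convexity and second derivatives of $H$ play no role.

2. Every constraint is an equality at the limit. Indeed, (10) with $v=u_0$, together with $u_0\in\mathcal E$, gives $\int(au_0+V)\,d\mu=0$ for all $\mu\in\widetilde{\mathcal M}_{\rm g}$.

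3. We did not need the identities that make the elements of $\widetilde{\mathcal M}_{\rm g}$ generalized Mather measures, but they follow at once from (11). For fixed $\phi\in C^2$, passing to the limit gives the holonomy condition
$$\int\big(D_pH\cdot D\phi-\operatorname{tr}(AD^2\phi)\big)\,d\nu=0.$$
For $\phi=u_\lambda^\eta$, equation (1) gives $\mathcal L\phi=D_pH\cdot D\phi-H+c_H+O(\lambda)$. So the action is $\int(D_pH\cdot p-H)\,d\nu=-c_H$.
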